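\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\SDP}{\textsc{SDP}}
\newcommand{\TC}{\textsc{Terminal Cyclability}}

\title{Spanning Paths and Cycles:\\ The Limits of Tractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In \textsc{Spanning Disjoint Paths} we are given a graph, a set $R$ of red vertices and $k$ terminal pairs, and we ask for disjoint paths that link the pairs and together visit all of $R$. Thilikos and Wiederrecht determined when irrelevant vertices reduce this problem to bounded treewidth. They conjectured that it stays tractable in the larger range where $R$ has bounded bidimensionality $b$.

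We prove this conjecture with running time $f(k)\cdot n^{g(b)}$. Hence, on every red-minor-closed class, the problem is either fixed-parameter tractable in $k$ or \textsf{NP}-complete for $k=1$. The algorithm deletes irrelevant vertices until the treewidth is at most $f(k,b)+g(b)\log (|R|+2)$.

We also show that the exponent must depend on $b$. Even on planar graphs, finding a cycle through $R$ is $\mathsf W[1]$-hard parameterized by $b$, and the Exponential Time Hypothesis excludes running time $f(b)\cdot n^{o(b)}$. This answers a question of Bentert, Cavallaro, and Wiederrecht.
\end{abstract}

\section{Introduction}

The complexity of a routing problem on a minor-closed class is often decided by the grids in that class. \textsc{Hamiltonian Cycle}, for instance, is polynomial if some grid is excluded and \textsf{NP}-complete otherwise~\cite{GJT}. If only some vertices have to be visited, it also matters where in a grid these vertices can lie.

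An \emph{annotated graph} is a pair $(G,R)$ with $R\subseteq V(G)$, and the vertices of $R$ are \emph{red}. A \emph{red-minor} is a minor in which the branch set of each red vertex contains a red vertex. The parameter $\depth_r(G,R)$ is the largest $m$ such that the $(m\times m)$-grid with its first $r$ columns red is a red-minor of $(G,R)$. Asking for the whole grid to be red gives $\depth_\infty$, the \emph{bidimensionality}.

An instance of \textsc{Spanning Disjoint Paths} (\SDP) consists of $(G,R)$ and $k$ terminal pairs. It asks for $k$ vertex-disjoint paths that join the pairs and cover $R$. \TC{} asks for one cycle that covers $R$.

Thilikos and Wiederrecht~\cite{TW} proved that, on a red-minor-closed class, irrelevant vertices reduce \SDP{} to bounded treewidth exactly when $\depth_2$ is bounded. In that case the problem is fixed-parameter tractable. Their theorem describes the reach of one method, and it leaves the following question.
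\begin{equation}\label{q}
\textsl{On which red-minor-closed classes is \SDP{} tractable, and in what sense?}
\end{equation}
Writing $b$ for the bidimensionality, they conjectured that at least one of the running times
\[
f(b)\cdot n^{f(k)},\qquad f(k)\cdot n^{f(b)},\qquad n^{f(k,b)}
\]
can be achieved. Bentert, Cavallaro, and Wiederrecht~\cite{BCW} then solved \TC{} in time $n^{2^{\mathrm{poly}(b)}}$. Their rerouting argument does not preserve prescribed connections, and they left two problems open. One is the conjecture for \SDP. The other is whether \TC{} is fixed-parameter tractable in $b$. We settle both.

\paragraph{The dichotomy.}
Our main result gives the second of the three running times, and with it the third.

\begin{theorem}\label{thm:main}
There are functions $f$ and $g$ such that \SDP{} can be solved in time $f(k)\cdot n^{g(b)}$ on instances with $k$ terminal pairs and bidimensionality at most $b$. Consequently, on a red-minor-closed class, \SDP{} is fixed-parameter tractable in $k$ if the class has bounded bidimensionality, and is \textsf{NP}-complete for $k=1$ otherwise.
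\end{theorem}

\paragraph{The positive side.}
Bounded treewidth is out of reach once $\depth_2$ is unbounded, but logarithmic treewidth is not.

\begin{theorem}\label{thm:tw}
There are functions $f$ and $g$ and an algorithm that, given an instance of \SDP{} with $k$ terminal pairs and bidimensionality at most $b$, finds in time $f(k,b)\cdot n^{O(1)}$ an equivalent instance on an induced subgraph $G'$. The graph $G'$ contains $R$ and the terminals, and
\[
\tw(G')\le f(k,b)+g(b)\log(|R|+2).
\]
\end{theorem}

The examples in~\cite[Section~7]{TW} show that the logarithm is needed. Its coefficient does not depend on $k$, and this is what keeps $k$ out of the exponent in Theorem~\ref{thm:main}.

\paragraph{The negative side.}
The first of the three running times is impossible unless $\mathsf{FPT}=\mathsf W[1]$.

\begin{theorem}\label{thm:hard}
On planar graphs, \TC{} and \SDP{} with $k=1$ are $\mathsf W[1]$-hard parameterized by $\depth_r$, for every $r\in\{4,5,\dots\}\cup\{\infty\}$. Unless the Exponential Time Hypothesis (ETH) fails, neither can be solved on planar graphs in time $f(b)\cdot n^{o(b)}$ for any computable $f$.
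\end{theorem}

For planar \TC{} this exponent is optimal. A planar graph whose treewidth exceeds a suitable multiple of $b\log n$ has a vertex that is separated from $R$ by $\Omega(\log n)$ concentric cycles. Such a vertex is irrelevant by~\cite{GRZ}, so single-exponential dynamic programming gives time $n^{O(b)}$. The same observation for face covers appears in~\cite{BCW}.

\paragraph{Related work.}
The idea that a solution must branch exponentially in order to go deep is due to Gahlawat, Rathod, and Zehavi~\cite{GRZ}, for a cycle in a planar graph. It was extended to all graphs of bounded bidimensionality in~\cite{BCW}. We use the same idea. Our sorting of subpaths into parallel families and our bramble argument follow~\cite{TW}; see also~\cite{Mazoit}. Pumping along equal-sized cuts is a standard device in proofs of the Vital Linkage Theorem~\cite{RS21,KW}.

The hardness proof sends information through shared vertices, in the manner of Lynch~\cite{Lynch}, and its recursive gadget is inspired by the gadgets of~\cite{TW}. A comparable lower bound for \textsc{Steiner Tree} with terminals on few faces is due to Kisfaludi-Bak, Nederlof, and van Leeuwen~\cite{KNL}.

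\subsection{Proof outline and organisation}

\paragraph{Rewiring.}
The Vital Linkage Theorem reroutes a linkage but may discard parts of it, and for us these parts may be red. In Section~\ref{sec:rewire} we reconnect many parallel subpaths without discarding anything else and without changing the pattern. The number of subpaths needed depends only on how often the linkage alternates between them. In our application this is bounded by the depth of a vortex, and so it is independent of $k$.

\paragraph{Irrelevant vertices.}
In Section~\ref{sec:irrelevant} we cut a solution into arcs that run between vortices. Rewiring forces nested arcs to branch, so only boundedly many arcs go beyond logarithmic depth in a mesh. These arcs contain no red vertex, and ordinary linkage theory then gives an irrelevant vertex. Section~\ref{sec:algorithm} removes large clique minors and completes the algorithm.

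\paragraph{The lower bound.}
In Section~\ref{sec:hard} we build a planar gadget of size $2^{O(w)}$ that lets $w$ signals cross one strand of the cycle while all its red vertices stay close to one face. For $w=O(\log n)$ the gadget has polynomial size, which allows a reduction from \textsc{Grid Tiling}.

\section{Preliminaries}

\subsection{Basics}

Logarithms are binary, and $n$ is the number of vertices. Auxiliary graphs may have loops and parallel edges. A \emph{linkage} is a graph whose components are paths, possibly single vertices. Its \emph{pattern} is the set of the pairs of ends of these paths.

A \emph{$w$-mesh} is the union of $w$ disjoint horizontal paths and $w$ disjoint vertical paths such that each horizontal path meets each vertical path in a path, in the order of a grid. Its first \emph{layer} is its perimeter. The later layers are those of the mesh formed by the inner horizontal and vertical paths.

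\paragraph{Routings and folios.}
Let $Z\subseteq V(G)$ be a set of \emph{roots}. A \emph{routing} is a linkage $F\subseteq G$ that contains $Z$ and has all its ends in $Z$. It is \emph{spanning} if it contains $R$. Its \emph{signature} is the graph on $Z$ obtained by suppressing all other vertices. The \emph{folio} of $(G,R,Z)$ is the set of signatures of spanning routings. A vertex outside $R\cup Z$ is \emph{irrelevant} if deleting it does not change the folio.

If $Z$ is the set of terminals, the folio decides \SDP. Two facts are immediate from the definitions.
\begin{enumerate}
\item[(F1)] The folio for a root set determines the folio for each of its subsets.
\item[(F2)] If $G$ is the union of two edge-disjoint graphs that share only roots, then their folios determine the folio of $G$.
\end{enumerate}
So a vertex that is irrelevant for a larger root set, or for one of the two pieces, is irrelevant for the whole.

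\begin{proposition}[Robertson and Seymour~\cite{RS13,RS21,RS22}]\label{prop:folio}
There is a non-decreasing function $\lambda$ such that $(G,\emptyset,Z)$ has an irrelevant vertex whenever $\tw(G)>\lambda(|Z|)$. The folio of $(G,\emptyset,Z)$ can be computed in time $f(|Z|)\cdot n^{O(1)}$.
\end{proposition}

This is usually stated for disjoint paths. The form above follows by duplicating the roots.

\subsection{Tools for linkages}

Let $U$ be a closed disc or annulus. A graph is \emph{plane in $U$} if one part of it is drawn in $U$ and the rest meets this part only in vertices on the boundary of $U$. A \emph{railed annulus} consists of disjoint concentric cycles, the \emph{circles}, and disjoint paths, the \emph{rails}, each of which meets every circle in a path, in their concentric order.

\begin{proposition}[Robertson and Seymour~\cite{RS22}]\label{prop:insulated}
For every $\ell$ there is a $p$ with the following property. Let $G$ be plane in a disc $U$, and let $v$ be surrounded by $p$ disjoint concentric cycles in $U$. If a linkage in $G$ has at most $\ell$ paths and no end in $U$, then $G-v$ has a linkage with the same pattern.
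\end{proposition}

\begin{proposition}[Golovach, Stamoulis, and Thilikos~\cite{GST}]\label{prop:comb}
For every $\ell$ there are $p$ and $r$ with the following property. Let $G$ be plane in the annulus $U$ between the first and the last circle of a railed annulus with $2p+3$ circles and $r$ rails. If a linkage in $G$ has at most $\ell$ paths and no end in $U$, then some linkage with the same pattern meets the closed annulus between circles $p+1$ and $p+3$ only in the rails.
\end{proposition}

\begin{proposition}[Robertson and Seymour~\cite{RS6}]\label{prop:disc}
Let $G$ be drawn in a disc, and let $D$ be a non-crossing perfect matching on the vertices at which $G$ meets the boundary. Then $G$ has a linkage with pattern $D$ if the following holds for every simple curve $J$ between two boundary points that meets $G$ only in vertices. The number of vertices on $J$ is at least the number of pairs of $D$ that have an end on $J$ or are separated by $J$.
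\end{proposition}

\subsection{The structure of annotated graphs}

A \emph{rendition} of $G$ in a closed connected surface $\Sigma$ has three ingredients: finitely many points called \emph{nodes}, identified with distinct vertices of $G$; closed discs called \emph{cells}, which meet only in nodes and carry nodes only on their boundaries; and a subgraph $\sigma(c)$ for each cell $c$, containing the nodes of $c$. The graphs $\sigma(c)$ are edge-disjoint and cover $G$, and a vertex in two of them is a node of both cells. The vertices of $\sigma(c)$ that are not nodes are \emph{interior} to $c$.

A cell with at least four nodes is a \emph{vortex}. Its \emph{depth} is the largest number of disjoint paths in $\sigma(c)$ between an interval of its nodes and the complementary interval. The rendition is \emph{blank} if every red vertex is interior to a vortex.

\paragraph{Skeletons.}
Let $c$ be a cell that is not a vortex. Draw an edge $xy$ in $c$ whenever the nodes $x$ and $y$ are joined by a path in $\sigma(c)$ that contains no third node. The nodes and these edges form the \emph{skeleton}, a graph embedded in $\Sigma$. To \emph{flatten} $c$ is to replace $\sigma(c)$ by its nodes and skeleton edges.

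A linkage with no end interior to $c$ \emph{projects} to a linkage in the flattened graph. Conversely, a linkage in the flattened graph \emph{lifts} to $G$. Indeed, it uses at most two edges of $c$, and if it uses $xy$ and $yz$, then the two corresponding paths together contain an $x$--$z$ path. Both operations keep the pattern, change nothing outside $\sigma(c)$, and add no nodes.

For $U\subseteq\Sigma$, let $G[U]$ be the union of the graphs $\sigma(c)$ over the cells with a node in $U$. In a disc that avoids the vortices, no cell has nodes strictly on both sides of a cycle of the skeleton. Hence $G[U]$ and $G[U']$ are disjoint if two disjoint such cycles lie strictly between $U$ and $U'$.

\begin{proposition}[\cite{GPW,GSTW}]\label{prop:structure}
For all $t$ and $b$ there is a $d$ such that, given $w\geq 3$ and a $K_t$-minor-free annotated graph $(G,R)$ of bidimensionality at most $b$, one can in time $f(t,b)\cdot (n+w)^{O(1)}$ either conclude that $\tw(G)\le dw$ or find
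\begin{enumerate}
\item a set $A$ of at most $d$ vertices,
\item a blank rendition of $G-A$ in a surface of Euler genus at most $d$, with at most $d$ vortices, which are pairwise disjoint and have depth at most $d$, and
\item a $w$-mesh in the skeleton, drawn in a disc that avoids the vortices, with its perimeter outermost.
\end{enumerate}
\end{proposition}

Here~\cite[Theorem~6.5]{GSTW} gives either the bound on the treewidth or a grid minor of order linear in $w$. We apply to this grid the local structure theorem of~\cite{GPW}, in the form quoted in~\cite[Section~2.3]{TW}. Its two clique outcomes are impossible, so it gives $A$, the rendition, and a flat wall of order linear in $w$. The inner paths of the wall project to a mesh, because two paths that meet inside a cell share one of its nodes. One quarter of this mesh has its perimeter outermost.

The \emph{torso} of $X\subseteq V(G)$ arises from the graph induced by $X$ by making $N(J)$ a clique for every component $J$ of $G-X$.

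\begin{proposition}[Protopapas, Thilikos, and Wiederrecht~\cite{PTW}]\label{prop:torso}
For every $b$ there is a $t_0$ such that, in an annotated graph of bidimensionality at most $b$, one can find in time $f(b)\cdot n^{O(1)}$ a set $X\supseteq R$ whose torso is $K_{t_0}$-minor-free.
\end{proposition}

This is their structure theorem for an excluded red clique, applied to the red $K_{(b+1)^2}$.

\begin{proposition}[Dorn, Fomin, and Thilikos~\cite{DFT}]\label{prop:catalan}
For every $t$ there are a constant $c$ and a polynomial-time algorithm that, given a $K_t$-minor-free graph and an integer $w$, either correctly reports a $(w\times w)$-grid minor or returns a branch decomposition of width at most $cw$ with the following property. For each edge $e$ of the decomposition and each of the two subgraphs it displays, the linkages of that subgraph with all ends in the middle set of $e$ have at most $2^{cw}$ patterns.
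\end{proposition}

\section{Rewiring a spanning linkage}\label{sec:rewire}

This section shows how to reconnect parallel subpaths of a linkage while keeping all the rest of it.

Let $P_1,\dots,P_q$ be disjoint subpaths of a linkage $L$, called \emph{strands}, where $P_i$ has distinct ends $x_i$ and $y_i$. A \emph{diagram} is a perfect matching on these $2q$ \emph{points} that is non-crossing in the cyclic order $x_1,\dots,x_q,y_q,\dots,y_1$. The diagram $\{x_iy_i : 1\le i\le q\}$ is \emph{trivial}. We write $L[D]$ for the graph obtained from $L$ by deleting the edges and inner vertices of the strands and adding the pairs of $D$ as edges.

\begin{theorem}\label{thm:rewire}
For every $d\ge1$ there is an $N_0$ such that the following holds for $q\ge N_0$. Suppose that, for every $j$, there are at most $d$ subpaths of $L$ that together contain $P_j,\dots,P_q$ and are disjoint from $P_1,\dots,P_{j-1}$. Then there is a non-trivial diagram $D$ such that $L[D]$ is a linkage with the same pattern as $L$.
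\end{theorem}

We first allow the paths to be permuted.

\begin{lemma}\label{lem:window}
Let $L$ consist of $p\ge1$ paths, each directed from a \emph{start} to a \emph{finish}, and suppose that no strand contains a start or a finish. If $q>2p$, then there is a non-trivial diagram $D$ such that $L[D]$ is a linkage in which every path joins a start to a finish.
\end{lemma}

\begin{proof}
Call $D$ \emph{good} if $L[D]$ consists of $p$ paths from starts to finishes and possibly some cycles.

As $q>2p$, two strands $P_i$ and $P_j$ lie on one path, in this order, and have the same direction, say from $x$ to $y$. Reverse the direction of the subpath from $y_i$ to $x_j$. Each point has exactly one edge outside the strands. Call the point \emph{positive} if this edge is directed towards it, and \emph{negative} otherwise. There are $q$ points of each sign. Repeatedly matching two consecutive unmatched points of opposite signs gives a diagram. It is good because it extends the directions consistently. It is non-trivial because $x_i$ and $y_i$ are both positive.

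Now choose a good non-trivial $D$ for which $L[D]$ has as few cycles as possible, and suppose there is a cycle. Then some point lies on a cycle and some point lies on a path. Let $u,u'$ be cyclically consecutive points in different components, at least one of which is a cycle. Replace their pairs $uv,u'v'$ by $uu',vv'$. The result is a good diagram with one cycle fewer.

If $u,u'$ can both be chosen among the $x_i$, or both among the $y_i$, then the new diagram is non-trivial. If not, then all points on one side lie on a single cycle and all points on the other side lie on paths. In that case no pair of $D$ joins the two sides. Taking $u=x_1$ and $u'=y_1$ gives a diagram with exactly two such pairs, which is non-trivial because $q\ge3$. Either way we contradict the choice of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rewire}]
Add pendant edges to $L$ so that no strand contains one of its ends. Divide the strands into consecutive \emph{windows} of at least $4d+1$ strands each. Give each strand the number $1,2,\dots$ of its window, and give the ends of $L$ the number $0$.

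For $i<j$, an \emph{$(i,j)$-passage} is a minimal subpath of $L$ that joins an object numbered at most $i$ to one numbered at least $j$. Distinct $(i,j)$-passages are edge-disjoint. The strands numbered at least $j$ are covered by $d$ subpaths as in the hypothesis, which we may assume begin and end with such strands. Every $(i,j)$-passage leaves one of these subpaths at an end, so there are at most $2d$ such passages.

Let $M=(2d)!$. If $N_0$ is large enough, Ramsey's theorem gives windows $i_0<\dots<i_{M+1}$ such that any two of them have the same number $p\le 2d$ of passages. Call the $(i_0,i_{M+1})$-passages \emph{long}, and direct them from their low end to their high end. Each long passage contains an $(i_s,i_{s+1})$-passage for every $s$. By counting, it contains exactly one, and there are no others. Subdivide an edge of this passage outside the strands, and call the new vertex the \emph{$s$th mark} of the long passage. The marks $0,\dots,M$ occur in this order.

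Let $1\le s\le M$ and consider a strand in window $i_s$. Follow $L$ from it in both directions until an object numbered at most $i_{s-1}$ or at least $i_{s+1}$ is reached. In each direction we cross a mark $s-1$ or a mark $s$, and we stay within one long passage. So the strand lies between the marks $s-1$ and $s$ of a long passage.

Apply Lemma~\ref{lem:window} to the $p$ subpaths between the marks $s-1$ and $s$, with the strands of window $i_s$. This gives a non-trivial diagram for the window and a permutation $\pi_s$ of the long passages. Two of the $M+1$ products $\pi_s\cdots\pi_1$, $0\le s\le M$, are equal. Hence $\pi_{s'}\cdots\pi_{s+1}$ is the identity for some $s<s'$. Use the new diagrams in the windows $i_{s+1},\dots,i_{s'}$ and trivial pairs elsewhere. The result is a non-trivial diagram. It creates no cycle, and it joins mark $s$ to mark $s'$ on each long passage. So it preserves the pattern.
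\end{proof}

Every diagram can be realised if enough disjoint subgraphs cross the strands.

\begin{lemma}\label{lem:route}
Let $H$ be drawn in a disc and meet the boundary exactly in $x_1,\dots,x_q,y_q,\dots,y_1$, in this order. Suppose that $H$ contains disjoint $x_i$--$y_i$ paths $P_i$, and $q$ disjoint connected subgraphs that each meet every $P_i$. Then every diagram is the pattern of a linkage in $H$.
\end{lemma}

\begin{proof}
Consider a curve $J$ as in Proposition~\ref{prop:disc}. If $J$ meets all $q$ subgraphs, then it has at least $q$ vertices, which suffices. Otherwise one of the subgraphs, say $Q$, lies strictly on one side of $J$. Let $S$ be the set of points on $J$ or on its other side. Every pair counted in Proposition~\ref{prop:disc} has an end in $S$. From each point of $S$, follow its path $P_i$ up to the first vertex of $Q$. These subpaths all meet $J$, and they are disjoint outside $Q$. So $J$ has at least $|S|$ vertices.
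\end{proof}

\section{Irrelevant vertices at logarithmic depth}\label{sec:irrelevant}

We now prove the reduction rule for graphs that exclude a clique minor.

\begin{theorem}\label{thm:irrelevant}
There are functions $f$ and $g$ with the following property. Given a $K_t$-minor-free annotated graph $(G,R)$ of bidimensionality at most $b$ and a set $Z$ of at most $z$ roots, one can in time $f(t,b,z)\cdot n^{O(1)}$ either find an irrelevant vertex or conclude that
\[
\tw(G)\le f(t,b,z)+g(t,b)\log(|R|+2).
\]
\end{theorem}

In the two lemmas below, $|Z|\le z$, and $G-Z$ has a rendition and a mesh $M$ as in items 2 and 3 of Proposition~\ref{prop:structure}, with constant $d$. Let $\Delta_i$ be the closed disc bounded by the $i$th layer of $M$. The notation $G[U]$ refers to this rendition, so $G[U]$ contains no roots.

For a routing $F$, the linkage $F-Z$ has at most $2z$ ends, namely the neighbours of $Z$ in $F$ that are not roots. We call $F$ \emph{$\ell$-tame in $U$} if $F\cap G[U]$ is contained in at most $\ell$ disjoint subpaths of $F-Z$ that have no red vertices and whose ends in $G[U]$ are ends of $F-Z$.

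\subsection{Taming a routing}

\begin{lemma}\label{lem:tame}
There are numbers $N=N(d)$ and $\ell=\ell(d,z)$ such that the following holds for
\[
m=2N\bigl(\lceil\log(|R|+1)\rceil+2\bigr)+8z.
\]
If $M$ has more than $m$ layers, then every signature in the folio of $(G,R,Z)$ belongs to a spanning routing that is $\ell$-tame in $\Delta_{m+1}$.
\end{lemma}

\begin{proof}
Choose $N>2\lambda(2d)+2$ and at least as large as the number $N_0$ of Theorem~\ref{thm:rewire}. Let $F$ be a spanning routing with the given signature.

\paragraph{Reducing to a rigid drawing.}
Call a cell \emph{dirty} if it is not a vortex and some end of $F-Z$ is interior to it. Delete the edges and interior vertices of the at most $2z$ dirty cells from both $G-Z$ and $F-Z$, and flatten all other cells that are not vortices. We obtain a graph $\widehat G$ and a linkage $L_1$ in it with at most $8z$ ends.

Among the first $m$ layers of $M$, discard those that contain an end of $F-Z$ or a node of a dirty cell. At most $8z$ layers are discarded. Let $C_1,C_2,\dots$ be the others, numbered from the outside.

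Among the linkages in $\widehat G$ that have the pattern of $L_1$ and contain $R\setminus Z$, choose $L$ with as few edges as possible outside the cycles $C_i$. Lifting $L$ and restoring the deleted parts of $F$ gives a spanning routing $F'$ with the signature of $F$. We show that $F'$ is tame.

Let $H$ be the union of $L$ and those $C_i$ that meet $L$. Contract every edge that lies in both $L$ and some $C_i$, and suppress the vertices that are not in $L$. We keep the names $L$ and $C_i$. Now $L$ spans $H$ and shares no edge with the $C_i$, which are still concentric closed curves. Moreover, $H$ is \emph{rigid}: no other linkage in $H$ has the pattern of $L$ and contains its red vertices. Such a linkage would omit an edge of $L$, and undoing the contractions would contradict the choice of $L$.

\paragraph{Regions, lobes, and corridors.}
An \emph{arc} is a maximal subpath of $L$ in the skeleton, and a \emph{link} is a maximal subpath of $L$ in a vortex. Both are required to have an edge. Arcs contain no red vertices. An end of an arc is \emph{loose} if it is an end of $L$ or is joined to one by a link. There are at most $8z$ loose ends, and all other ends of arcs lie on vortices. By the definition of depth,
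\begin{equation}\label{eq:links}
\text{at most $d$ links have exactly one end in a given interval of a vortex boundary.}
\end{equation}
The \emph{height} of an arc is the largest $i$ such that it meets $C_i$, or $0$ if there is none. An arc with an end on a vortex meets all cycles up to its height.

Remove the open vortex discs from $\Sigma$. At each end of an arc that is not on a vortex, remove a small open disc that touches the arc there. Push the inner vertices of arcs off the boundary. The arcs are now disjoint curves between boundary points of a surface $\Sigma^\circ$, and they cut it into \emph{regions}. Let $T$ be the connected graph with a vertex for each region and an edge for each arc, and let $\mu$ be its cyclomatic number. Each cut raises the Euler characteristic by one, so
\[
\mu+\sum_{X}\bigl(1-\chi(X)\bigr)=1-\chi(\Sigma^\circ)\le 2d+8z,
\]
where $X$ runs over the regions. Each summand is non-negative, and it is zero only if $X$ is a disc.

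A region is \emph{special} if it is not a disc or if it borders an arc with a loose end. Otherwise it is \emph{plain}. Both $\mu$ and the number $s$ of special regions are $O(d+z)$. If there is an arc at all, then $s\ge1$.

Repeatedly delete plain leaves from $T$. The deleted arcs are \emph{pendant}. The regions beyond a pendant arc $P$ form a disc, the \emph{lobe} of $P$, which is bounded by $P$ and one interval of a vortex boundary. The other arcs on the first region of the lobe are the \emph{children} of $P$. In what remains of $T$, suppress the plain vertices of degree two. All leaves are special, so at most $3(s+\mu)$ edges remain. Each of them corresponds to a sequence of arcs, which we call a \emph{thread}.

A \emph{corridor} is a sequence $P_1,\dots,P_N$ of consecutive arcs of a thread, or a sequence of pendant arcs in which each $P_{i+1}$ is a child of $P_i$. Let $X_i$ be the plain region between $P_i$ and $P_{i+1}$. The other arcs on $X_1,\dots,X_{N-1}$ are the \emph{side arcs}. They are pendant, and their lobes lie away from the corridor. No arc in a corridor or a lobe has a loose end.

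\begin{claim}\label{cl:step}
Let $P$ be an arc without loose ends, let $X$ be a region that borders $P$ on exactly one side, and let $u\in V(P)\cap V(C_i)$ with $i\ge2$. Then there is a path in the closed disc bounded by $C_{i-1}$ that starts at $u$, follows $P$, and then takes one edge of $C_{i-1}$ through $X$ to a different arc.
\end{claim}

\begin{proof}[Proof of claim]
Follow $P$ from $u$ until it is about to leave the closed disc. As $P$ and $C_{i-1}$ share no edge, they cross at this vertex. So one of the two edges of $C_{i-1}$ at this vertex lies in $X$. It is not a loop, since $X$ lies on only one side of $P$. If its other end were on $P$, we could use it to shortcut $P$, contrary to rigidity.
\end{proof}

\begin{claim}\label{cl:corridor}
If the first arc of a corridor has height at least $h\ge 2N$, then some side arc has height greater than $h-2N$.
\end{claim}

\begin{proof}[Proof of claim]
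Suppose not. The union $\Theta=X_1\cup\dots\cup X_{N-1}$ is a disc bounded by $P_1$, $P_N$, a left side, and a right side. Let $x_i$ and $y_i$ be the ends of $P_i$ on the left and on the right. Both sides consist of side arcs and pieces of vortex boundaries, so they lie outside $C_j$ for all $j>h-2N$.

Apply Claim~\ref{cl:step} successively to $P_1,\dots,P_{N-1}$, starting on $C_h$. The side arcs are too low to be reached, so each step leads to the next $P_i$. This gives a path $W$ in $\Theta$ that meets every $P_i$ and lies in the closed disc bounded by $C_{h-N+1}$.

Let $h-2N<j\le h-N$. Then $C_j\cap\Theta$ separates the left side from $W$ in $\Theta$. A closed set that separates two connected sets in a disc has a component that does so. Such a component $Q_j$ meets every $P_i$. We have found $N$ disjoint connected subgraphs $Q_j$. By Lemma~\ref{lem:route}, applied in a slight enlargement of $\Theta$, every diagram on $P_1,\dots,P_N$ can be realised in $\bigcup_i P_i\cup\bigcup_j Q_j$. This graph contains no vertex of $L$ outside the $P_i$.

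Next fix $j$, and consider $P_j,\dots,P_N$ together with all arcs in the lobes of the side arcs on $X_j,\dots,X_{N-1}$. The ends of these arcs are exactly the arc ends in two intervals of vortex boundaries, and none is loose. By~\eqref{eq:links}, at most $2d$ links lead out of this set of arcs. So these arcs and the links between them form at most $d$ subpaths of $L$, which avoid $P_1,\dots,P_{j-1}$.

Theorem~\ref{thm:rewire} now gives a non-trivial diagram that preserves the pattern. Realising it changes only the $P_i$, which have no red vertices. This contradicts rigidity.
\end{proof}

Say that a link \emph{belongs} to a lobe if both its ends lie on arcs of the lobe. Here the bounding arc counts as an arc of the lobe.

\begin{claim}\label{cl:lobe}
If a pendant arc has height at least $2Nj$ with $j\ge1$, then at least $2^{j-1}$ links with a red vertex belong to its lobe.
\end{claim}

\begin{proof}[Proof of claim]
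Call the arc $P_1$. By Claim~\ref{cl:step}, it starts a corridor $P_1,\dots,P_N$ of successive children in which $P_N$ has height greater than $2Nj-N$.

Let $j=1$, and suppose that no link with a red vertex belongs to the lobe. By~\eqref{eq:links}, the arcs of the lobe and the links that belong to it form a linkage $L'$ with at most $d$ paths. Let $H'$ be $L'$ together with the edges of the $C_i$ drawn in the lobe. By rigidity, $L'$ is the only linkage in $H'$ with its pattern. It also spans $H'$, so Proposition~\ref{prop:folio} gives $\tw(H')\le\lambda(2d)$.

For $i\le N$, let $Q_i$ be a minimal subpath of $C_i$ from $P_N$ to $P_1$. It lies in the lobe and meets all of $P_1,\dots,P_N$. The connected graphs $P_i\cup Q_i$ intersect pairwise, and each vertex is in at most two of them. They form a bramble of order at least $N/2$, so $\tw(H')\ge N/2-1$. This contradicts the choice of $N$.

Now let $j>1$. By Claim~\ref{cl:corridor}, some side arc has height at least $2N(j-1)$, and so does $P_N$. These two arcs have disjoint lobes inside the lobe of $P_1$, and we apply induction to both.
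\end{proof}

\paragraph{Counting the deep arcs.}
Let $h_1=2N(\lceil\log(|R|+1)\rceil+1)$. Links are disjoint, so by Claim~\ref{cl:lobe} every pendant arc has height less than $h_1$. Call the last $N-1$ arcs of each thread \emph{exceptional}. Every other arc of a thread starts a corridor, so by Claim~\ref{cl:corridor} it has height less than $h_1+2N$. At least $h_1+2N$ cycles $C_i$ were kept. Hence every arc that is not exceptional has its ends on vortices and avoids $\Delta_m$, and its lift avoids $G[\Delta_{m+1}]$.

Intersect $F'-Z$ with the union of the graphs $\sigma(c)$ over the cells that are not vortices, and take the components that meet $G[\Delta_{m+1}]$. These are paths without red vertices. Each of their ends is an end of $F'-Z$ or a node of a vortex. Each of them contains an end of $F-Z$, contains an end of $L_1$, or is the lift of an exceptional arc. So there are at most $10z+3N(s+\mu)$ of them, and this is bounded in terms of $d$ and $z$.
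\end{proof}

\subsection{Avoiding a vertex}

We do not know the tame routing in advance, so we need one vertex that every tame routing can avoid.

\begin{lemma}\label{lem:avoid}
For all $z$ and $\ell$ there is a $w_0$ with the following property. Let $U$ be the disc bounded by the perimeter of a $w_0$-submesh of $M$, and suppose that $G[U]$ has no red vertices and no vortex nodes. Then one can find in time $f(z,\ell)\cdot n^{O(1)}$ a node $v\in U$ such that, for every spanning routing that is $\ell$-tame in $U$, some spanning routing with the same signature avoids $v$.
\end{lemma}

\begin{proof}
Let $p$ and $r$ be as in Proposition~\ref{prop:comb} for $\ell$, and let $q=2z(2z+1)2^{(z+r)^2}+1$. If $w_0$ is large, the submesh contains $2z+1$ concentric railed annuli with $2p+3$ circles and $r$ rails each, covering annuli $U_1,\dots,U_{2z+1}$. Inside all of them it contains discs $B_1,\dots,B_q$, where $B_i$ has a node $v_i$ surrounded by as many cycles as Proposition~\ref{prop:insulated} needs for $z+r$ paths. We place these sets far enough apart that the graphs $G[U_j]$ and $G[B_i]$ are pairwise disjoint.

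For each $j$, let $\widetilde G_j$ arise from $G$ by flattening the cells with a node in $U_j$. Let $D_j$ be the middle circle of $U_j$. Let $Z_j$ consist of the last vertex on $D_j$ of each rail, going inwards. Let $I_j$ consist of the nodes strictly inside $D_j$ and the interior vertices of the unflattened cells at these nodes. Finally, let $G_j$ be the subgraph of $\widetilde G_j$ on $I_j\cup Z\cup Z_j$ formed by the edges within this set that meet $I_j$.

\paragraph{Choosing the vertex.}
Let $F$ be a routing of $G_j$ with roots $Z\cup Z_j$. The linkage $F-(Z\cup Z_j)$ has at most $z+r$ paths, and at most $2z$ of the graphs $G[B_i]$ contain one of its ends. Treat the other $i$ one at a time. Flatten the cells of $G[B_i]$, apply Proposition~\ref{prop:insulated} in the union of these cells and the current linkage, and lift. This removes $v_i$ and adds no vertex outside $G[B_i]$. So each signature in the folio of $(G_j,\emptyset,Z\cup Z_j)$ has a routing that contains at most $2z$ of the $v_i$.

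By the choice of $q$, some $v=v_i$ is therefore irrelevant for $(G_j,\emptyset,Z\cup Z_j)$ for all $j$ at once. We find such a vertex by computing folios with Proposition~\ref{prop:folio}.

\paragraph{Rerouting.}
Let $F$ be a spanning routing that is $\ell$-tame in $U$, and let $L$ be the linkage that witnesses this. At most $2z$ ends of $L$ lie in $G[U]$, so some $G[U_j]$ contains none. In particular, $F$ has no edge between $Z$ and $G[U_j]$.

Project $F$ to $\widetilde G_j$, and apply Proposition~\ref{prop:comb} in the union of $L$ and the part of the skeleton in $U_j$. This graph meets the rest of $F$ only in ends of $L$, and $L$ has no red vertices. So we obtain a spanning routing with the same signature that enters $I_j$ only from $Z\cup Z_j$. Its edges that meet $I_j$ form a routing of $G_j$ with roots $Z\cup Z_j$. Replace this routing by one with the same signature that avoids $v$. No red vertex is lost, because $I_j$ has none. Lifting to $G$ completes the proof.
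\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irrelevant}]
Let $d$ be the constant of Proposition~\ref{prop:structure}, which depends only on $t$ and $b$. Take $\ell$, $m$, and $w_0$ from Lemmas~\ref{lem:tame} and~\ref{lem:avoid} for $z+d$ roots. Apply Proposition~\ref{prop:structure} to $G-Z$ with $w=2m+w_0$.

If $\tw(G-Z)\le dw$, we are done, because the coefficient of the logarithm in $m$ depends only on $d$. Otherwise add $A$ to the roots. The two lemmas, with $U=\Delta_{m+1}$, give a vertex that is irrelevant for $(G,R,Z\cup A)$. By (F1) it is irrelevant for $(G,R,Z)$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

It remains to remove large clique minors. We have to end with an excluded clique whose size depends only on $b$.

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $Z$ be the set of terminals, and take $X$ and $t_0$ from Proposition~\ref{prop:torso}. Every component $J$ of $G-X$ has no red vertices and fewer than $t_0$ neighbours. Let $G_J$ consist of $J$, its neighbours, and all edges that meet $J$. Give $G_J$ the roots $Z_J=N(J)\cup(Z\cap V(J))$.

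Using Proposition~\ref{prop:folio}, delete irrelevant vertices of $(G_J,\emptyset,Z_J)$ for as long as there are any. By (F1) and (F2) the instance stays equivalent, and afterwards $\tw(G_J)\le\lambda(|Z_J|)$.

At most $2k$ components contain a terminal. Let $G^*$ be the current graph without these components. Let $Z^*$ consist of $Z\cap X$ and the neighbourhoods of these components, so that $|Z^*|\le 2kt_0$. The graph $G^*$ is a subgraph of a clique-sum of the torso of $X$ and graphs of treewidth at most $\lambda(t_0)+t_0$. So it is $K_t$-minor-free for some $t$ that depends only on $b$.

Apply Theorem~\ref{thm:irrelevant} to $(G^*,R,Z^*)$ repeatedly, deleting each irrelevant vertex it finds. Again the instance stays equivalent. At the end,
\begin{equation}\label{eq:w}
\tw(G^*)\le f(k,b)+g(b)\log(|R|+2)
\end{equation}
for suitable $f$ and $g$. Add $Z^*$ to all bags of a decomposition of $G^*$, and attach decompositions of the graphs $G_J$ with terminals. This increases the width only by a function of $k$ and $b$.
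\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the preceding reduction. The folios of the graphs $G_J$ with terminals are given by Proposition~\ref{prop:folio}. By (F1) and (F2) it suffices to compute the folio of $(G^*,R,Z^*)$. Put $z=|Z^*|$. Isolated vertices are trivial to handle, so assume there are none.

Let $w$ be the least integer above the bound in~\eqref{eq:w}. Then $G^*$ has no $(w\times w)$-grid minor, so Proposition~\ref{prop:catalan} gives a branch decomposition, with a constant $c$ that depends only on $b$. Root the decomposition. For each of its edges $e$, compute the folio of the subgraph below $e$, using as roots the middle set of $e$ and the vertices of $Z^*$ in that subgraph. By (F1) and (F2), this takes time polynomial in $n$ and in the sizes of the folios of the two children.

To bound these sizes, consider a signature at $e$. Each vertex of $Z^*$ has at most two neighbours in it. The other edges form a union of paths, and hence a union of two matchings. Each matching is the pattern of a linkage with its ends in the middle set. So the number of signatures is at most
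\[
(cw+z+1)^{2z}\cdot4^{cw}\le (2z)!\cdot e^{cw+z+1}\cdot 4^{cw}.
\]
By~\eqref{eq:w}, the total time is $f(k,b)\cdot n^{g(b)}$ for suitable functions, with $f$ increasing and positive. This has the required form, because $f(k,b)\le f(k,k)\cdot f(b,b)\le f(k,k)\cdot n^{f(b,b)}$.

A red-minor-closed class of unbounded bidimensionality contains all planar annotated graphs. With $R=V(G)$ and $k=1$, \SDP{} then includes the planar Hamiltonian path problem with prescribed ends, which is \textsf{NP}-complete~\cite{GJT}.
\end{proof}

\section{Tightness}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. All red vertices will lie in a few thin horizontal bands called \emph{attics}. An attic contains disjoint paths called \emph{arches}, and \emph{legs} hang down from the ends of the arches. The \emph{level} of an arch, and of its legs, is one plus the number of arches above it.

Below the attics we use small \emph{parts}, which touch each other at \emph{contacts}. A contact has two edges in each of the at most two parts that contain it. When a cycle passes through a contact in one part, the other part cannot use it. The main difficulty is to stop the cycle from switching between the two parts at a contact.

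\subsection{Diamonds, saddles, and selectors}

A \emph{diamond} is a $4$-cycle with a top, a bottom, and a left and a right contact. The top and the bottom each have one \emph{outer edge}. A \emph{saddle} is a cycle $u_1u_2u_3u_4$ with one outer edge at each $u_i$. Its edges may be subdivided by contacts.

Let $T$ be an acyclic set of edges in which every vertex of the parts under discussion, except possibly a contact, has degree $0$ or $2$. We say that $T$ \emph{leaks} at a contact of a part if it contains exactly one of the two edges of the part at that contact. It \emph{uses} the contact in that part if it contains both.

\begin{observation}\label{obs:parts}
The following hold.
\begin{enumerate}
\item In each part, the number of outer edges in $T$ plus the number of leaks is even.
\item If $T$ contains the top outer edge of a diamond and does not leak there, then it contains the bottom outer edge and uses exactly one contact.
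\item If $T$ contains all outer edges of a saddle and does not leak there, then the saddle is either \emph{split}, with $u_1u_2,u_3u_4\subseteq T$, or \emph{nested}, with $u_2u_3,u_4u_1\subseteq T$.
\item Suppose two diamonds share a contact, their tops are joined by a path of $T$ outside both, and $T$ does not leak at their other two contacts. Then $T$ does not leak at the shared contact.
\end{enumerate}
\end{observation}

\begin{proof}
The first item follows by summing degrees within the part, and the next two are immediate. For the last, a leak in either diamond would have to be a leak in both: we only apply this where the shared contact has degree $0$ or $2$ in $T$. By the first item, neither bottom outer edge is then in $T$. So each diamond contains a path of $T$ from its top to the shared contact, and $T$ has a cycle.
\end{proof}

Throughout, as in this proof, shared contacts have degree $0$ or $2$ in $T$.

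A \emph{selector} is a row of saddles $S_1,\dots,S_m$, where $S_i$ has vertices $u^i_1,\dots,u^i_4$. For $i<m$, a \emph{connector} joins $u^i_4$ to $u^{i+1}_1$. All other outer edges are legs. The legs at $u^1_1$ and $u^m_4$ are the \emph{entry} and the \emph{exit}. An arch of level $1$ joins the legs at $u_2^1$ and $u_3^m$. For $i<m$, an arch of level $2$ joins the legs at $u^i_3$ and $u^{i+1}_2$.

\begin{observation}\label{obs:selector}
Take all legs, arches, and connectors of a selector, and make each saddle split or nested. The result is acyclic if and only if exactly one saddle is split. In that case it is a single path from the entry to the exit.
\end{observation}

\begin{proof}
If no saddle is split, the edges $u_2^iu_3^i$ and the arches form a cycle. If $S_i$ and $S_j$ are split and all saddles between them are nested, then there is a cycle through $u^i_3u^i_4$ and $u^j_1u^j_2$.

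If only $S_i$ is split, the path runs along the connectors to $u^i_1$ and back along the arches to $u^1_2$. It then crosses to $u^m_3$, runs back along the arches to $u^i_3$, and follows the connectors to the exit.
\end{proof}

\subsection{Crossing a leg}

We define plane gadgets $\Gamma_w$ recursively. Each is drawn in a rectangle with an attic at the top. It has four \emph{ports} of degree one: $\mathsf l$ above $\mathsf a$ at the upper left, $\mathsf r$ at the upper right, and $\mathsf o$ at the bottom. It has \emph{outer contacts} $y_1,\dots,y_w$ down its left side and $y'_1,\dots,y'_w$ down its right side.

The gadget $\Gamma_0$ consists of an $\mathsf l$--$\mathsf r$ path and an $\mathsf a$--$\mathsf o$ path, each with one red inner vertex in the attic. Every $\Gamma_w$ is meant to behave like these two paths. We can \emph{install} it in place of a leg of level at most $2$ as follows.
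\begin{itemize}
\item Suppose the leg is at the right end of an arch of level $2$. Attach $\mathsf a$ to this arch. Cut the arch of level $1$ above the leg, and attach $\mathsf l$ and $\mathsf r$ to the two new ends.
\item Suppose the leg is at the left end of an arch of level $1$. Attach $\mathsf r$ to this arch, and join $\mathsf l$ to $\mathsf a$ by an edge.
\end{itemize}
In both cases $\mathsf o$ is attached to the lower end of the leg. For the other two kinds of legs we use the mirror image. An $\mathsf l$--$\mathsf r$ path and an $\mathsf a$--$\mathsf o$ path always restore the original connections.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.7cm,y=0.8cm,line join=round]
\draw[red,thick] (-1,1.9) node[left,black]{$\mathsf a$}--(0,1.9)--(0,1.1);
\draw[red,thick] (-1,2.4) node[left,black]{$\mathsf l$}--(1,2.4)--(1,1.1);
\draw[red,thick] (8,1.1)--(8,2.4)--(11,2.4)--(11,1.1);
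\draw[red,thick] (9,1.1)--(9,1.9)--(10,1.9)--(10,1.1);
\draw[red,thick] (18,1.1)--(18,2.4)--(19,2.4) node[right,black]{$\mathsf r$};
\foreach \s in {0,10}{
 \draw[red,thick] (\s+2,1.1)--(\s+2,2.4)--(\s+7,2.4)--(\s+7,1.1);
 \draw[red,thick] (\s+3,1.1)--(\s+3,1.9)--(\s+6,1.9)--(\s+6,1.1);
 \draw[red,thick] (\s+4,1.1)--(\s+4,1.4)--(\s+5,1.4)--(\s+5,1.1);
 \draw (\s+1,0)--(\s+4,0)--(\s+3.6,-0.6)--(\s+0.5,-0.6)--cycle;
 \draw (\s+5,0)--(\s+8,0)--(\s+8.5,-0.6)--(\s+5.4,-0.6)--cycle;}
\foreach \x in {0,...,18}{\draw (\x,0)--(\x,1.1); \fill (\x,0) circle (1.5pt);}
\foreach \x in {0,9,10}{
 \draw (\x,0)--(\x+0.5,-0.6)--(\x,-1.2)--(\x-0.5,-0.6)--cycle;
 \fill (\x,-1.2) circle (1.5pt);}
\draw (0,-1.2)--(0,-1.5)--(9,-1.5)--(9,-1.2);
\draw (10,-1.2)--(10,-1.8) node[below]{$\mathsf o$};
\foreach \x in {-0.5,0.5,8.5,9.5,10.5,18.5}{\draw[fill=white] (\x,-0.6) circle (2.2pt);}
\node[left] at (-0.6,-0.6) {$y_w$};
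\node[right] at (18.6,-0.6) {$y'_w$};
\draw[dashed,blue] (-1,0.85)--(19,0.85);
\foreach \i in {1,...,8}{
 \node[font=\tiny] at (\i+0.33,0.35) {$A_{\i}$};
 \node[font=\tiny] at (\i+10.33,0.35) {$B_{\i}$};}
\node[font=\tiny] at (0.33,0.35) {$E_1$};
\node[font=\tiny] at (9.33,0.35) {$E_2$};
\node[font=\tiny] at (10.33,0.35) {$E_3$};
\end{tikzpicture}
\caption{The frame of $\Gamma_w$. Arches are red and contacts are white. The dashed line stands for the rows $1,\dots,w-1$, which are added recursively.}
\label{fig:gadget}
\end{figure}

\paragraph{The frame.}
For $w\ge1$ we start with the frame in Figure~\ref{fig:gadget}. From left to right, its $19$ legs are
\[
E_1,\ A_1,\dots,A_8,\ E_2,\ E_3,\ B_1,\dots,B_8.
\]
The arches are as follows, where $Y$ stands for either $A$ or $B$.
\begin{itemize}
\item Level $1$: $\mathsf lA_1$, $A_8B_1$, $B_8\mathsf r$, and $Y_2Y_7$.
\item Level $2$: $\mathsf aE_1$, $E_2E_3$, and $Y_3Y_6$.
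\item Level $3$: $Y_4Y_5$.
\end{itemize}
The legs $Y_1,\dots,Y_4$ end in one saddle, and the legs $Y_5,\dots,Y_8$ end in another. Each saddle has a single contact, on its edge $u_4u_1$. The two saddles form a selector, the \emph{core} $Y$, whose connector runs through the arch $Y_4Y_5$.

Each $E_i$ ends at the top of a diamond. An edge below core $A$ joins the bottoms of the first two diamonds, and an edge joins the bottom of the third to $\mathsf o$.

\emph{Row $w$} consists of five elements: diamond $E_1$, core $A$, diamond $E_2$, diamond $E_3$, and core $B$. Each has a left and a right contact. We identify the facing contacts of consecutive elements. The two remaining contacts are $y_w$ and $y_w'$.

\paragraph{The recursion.}
Install $\Gamma_{w-1}$ on each of the $15$ legs of level at most $2$. Replace each of the four legs of level $3$ by a chain of $w-1$ diamonds, and put a red vertex on each of the two arches of level $3$. Every leg now has $w-1$ contacts on each side. For $i<w$, identify the $i$th right contact of each leg with the $i$th left contact of the next leg. This forms \emph{row $i$}, and its two remaining contacts are $y_i$ and $y'_i$.

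By induction, $\Gamma_w$ is plane and has size $2^{O(w)}$. All its red vertices lie in the attic, and each can be reached from above by crossing at most two edges. The last property survives installation, because nothing else in the attic lies above an installed gadget.

A \emph{trace} of $\Gamma_w$ is an acyclic edge set in which every red vertex has degree $2$ and every vertex other than the ports and the outer contacts has degree $0$ or $2$.

\begin{lemma}\label{lem:gadget}
Every trace of $\Gamma_w$ consists of an $\mathsf l$--$\mathsf r$ path and an $\mathsf a$--$\mathsf o$ path, and it uses at least one of $y_i$ and $y_i'$ for every $i$. Conversely, for every choice of one contact from each pair $\{y_i,y_i'\}$, some trace uses exactly the chosen outer contacts.
\end{lemma}

\begin{proof}
The case $w=0$ is clear. Let $T$ be a trace of $\Gamma_w$. Its restriction to each copy of $\Gamma_{w-1}$ is a trace. By induction, $T$ traverses the $15$ legs of level at most $2$ and their arches, and it leaks at none of their contacts.

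Consider the chains $Y_4$ and $Y_5$. Their tops are joined through a red vertex. The contacts that they do not share with each other are shared with $Y_3$ and $Y_6$, so there is no leak at them. Apply items 4 and 2 of Observation~\ref{obs:parts} to the pairs of diamonds, from the top down. It follows that $T$ traverses both chains without leaking. So $T$ traverses all $19$ legs and all arches of the frame.

Each saddle has four outer edges in $T$ and only one contact, so by parity there is no leak at it. By Observation~\ref{obs:selector}, $T$ passes through each core as one path. Exactly one saddle of each core is nested, so each core uses exactly one of its two contacts.

The tops of the diamonds $E_2$ and $E_3$ are joined in $T$, and their other contacts are shared with saddles. So there is no leak between them, and $T$ contains both bottom outer edges. The diamond $E_1$ now has both outer edges in $T$ and no leak at its right contact. By parity there is no leak at $y_w$. Hence $T$ consists of a path from $\mathsf l$ through both cores to $\mathsf r$, and a path from $\mathsf a$ through $E_1,E_2,E_3$ to $\mathsf o$.

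In each row, every element uses at least one of its two contacts, and no contact is used by two elements. There is one more element than there are shared contacts, so an outer contact is used.

For the converse, treat each row separately. Let all its elements use their left contacts, or let all use their right contacts. This is possible by induction and Observation~\ref{obs:selector}.
\end{proof}

\subsection{From formulas to cycles}

Let $\Phi$ be a CNF formula with at most three literals in each clause and at most three occurrences of each variable. An \emph{$(h,w)$-layout} of $\Phi$ consists of
\begin{itemize}
\item a plane drawing of its incidence graph,
\item a simple closed curve that avoids the vertices and is divided into $2h$ pieces, alternately \emph{roofs} and \emph{bridges}, and
\item pairwise disjoint \emph{tethers}, one from each vertex to a roof, which meet the closed curve only at their ends.
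\end{itemize}
We require that all tethers reach a given roof from the same side, that no edge meets a roof, and that each tether and each bridge crosses edges at most $w$ times.

\begin{lemma}\label{lem:layout}
From an $(h,w)$-layout of $\Phi$ one can construct in time $2^{O(w)}(|\Phi|+h)^{O(1)}$ a plane annotated graph $(G,R)$ that has a cycle through $R$ if and only if $\Phi$ is satisfiable. Moreover, there are $h$ faces such that every red vertex can be reached from one of them by crossing at most two edges.
\end{lemma}

\begin{proof}
We may assume that the incidence graph has at least two vertices. View each roof as horizontal with its tethers below it, and place an attic along it.

Replace each vertex by a selector whose legs run along the tether and whose arches lie in the attic. Cut the roof at the tether, and attach the entry and the exit to the two new ends. The pieces of the roofs become arches of level $1$. Regard each bridge as a leg of level $1$ that hangs from the roof before it.

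The selector of a variable has two saddles, one for each truth value. The selector of a clause has one saddle for each literal. Each edge of the incidence graph becomes a \emph{wire}. This is a curve from the saddle of a literal to the saddle of the truth value that falsifies it. At each end, the wire attaches to a contact of its own on the edge $u_1u_2$ of the saddle. Note that a split saddle uses all these contacts and a nested saddle uses none.

From its contact, a wire runs up and then to the left, across the legs of the selector, passing above the wires of earlier saddles. It then follows the original edge. This can be drawn without wires crossing each other, provided that the wires of each saddle are consecutive around the vertex, starting from the tether. For a clause we only have to number the literals suitably. A variable has at most three occurrences, so its positive occurrences are cyclically consecutive, and it suffices to move the start of the tether around the vertex. Now wires cross only legs, and each leg is crossed at most $w+6$ times.

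On each leg with $j$ crossings install $\Gamma_j$, with its $i$th pair of contacts at the $i$th crossing. The crossings cut each wire into segments, and each segment joins two contacts. Contract all these segments. The resulting graph $G$ is plane and has the required size. The $h$ faces above the attics have the required property.

Suppose $C$ is a cycle through $R$. No gadget or selector contains all of $R$, so the edges of $C$ in each of them form an acyclic set. By Lemma~\ref{lem:gadget}, $C$ traverses all legs and arches and does not leak at any contact of a gadget. Every contact of a selector is shared with a gadget, so $C$ does not leak there either. Applying parity to the saddles from left to right shows that $C$ contains all connectors. So each selector has exactly one split saddle. These saddles assign a truth value to each variable and choose a literal in each clause.

A wire with $j$ crossings has $j+1$ contacts, and its crossings use at least $j$ of them. So the saddles at its two ends are not both split. Hence every chosen literal is true.

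Conversely, take a satisfying assignment and choose a true literal in each clause. Make the corresponding saddles split and all others nested. Each wire then has at least one nested end. At every crossing of the wire, choose the contact that faces this end. No contact is chosen twice. By Lemma~\ref{lem:gadget} and Observation~\ref{obs:selector}, the pieces form a single cycle through $R$.
\end{proof}

\begin{lemma}\label{lem:bidim}
Let $(G,R)$ be plane, and suppose that every red vertex can be reached from one of $h$ faces by crossing at most two edges. Then $\depth_\infty(G,R)\le 6\sqrt h+6$ and $\depth_4(G,R)\le 6h+6$.
\end{lemma}

\begin{proof}
Consider an annotated $(m\times m)$-grid that is a red-minor of $(G,R)$, with $m>6$. Deleting and contracting gives an embedding of the grid with at most $h$ marked faces. Each red vertex lies on a face that is at most two steps from a marked face, where a step moves between two faces with a common vertex.

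The faces of this embedding are the unit squares and the face bounded by the perimeter. If a red vertex has both coordinates between $4$ and $m-3$, its steps cannot involve the perimeter face. So it lies in the $6\times6$ block of vertices centred at a marked square. If the whole grid is red, this gives $(m-6)^2\le36h$. If its fourth column is red, it gives $m-6\le6h$.
\end{proof}

\subsection{From Grid Tiling to formulas}

An instance of \textsc{Grid Tiling} consists of sets $S_{ij}\subseteq\{1,\dots,n\}^2$ for $1\le i,j\le\kappa$. The task is to choose one pair from each set so that vertical neighbours agree in the first coordinate and horizontal neighbours agree in the second. The problem is $\mathsf W[1]$-hard parameterized by $\kappa$, and under ETH it has no algorithm with running time $f(\kappa)\cdot n^{o(\kappa)}$~\cite[Chapter~14]{Book}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
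Encode pairs by $\omega=2\lceil\log n\rceil$ bits. For each $(i,j)$, create a sequence of $2^\omega\le4n^2$ \emph{blocks}, one for each bit string. Each block has its own copy of $\omega$ variables, and clauses of size two make the copies in consecutive blocks equal. If a string does not encode a member of $S_{ij}$, its block gets a clause that forbids it. We split this clause into $O(\omega)$ clauses of size at most three, using new variables. Finally, equate the appropriate bits in the last block of $(i,j)$ with those in the first blocks of $(i+1,j)$ and $(i,j+1)$. The formula is satisfiable if and only if the \textsc{Grid Tiling} instance has a solution.

Arrange $\kappa^2$ rectangles in a grid. Draw the blocks of $(i,j)$ from left to right in its rectangle, in general position, with straight edges. Every vertical line meets $O(\omega)$ edges within a rectangle. The edges between rectangles leave through the right side and enter through the left side. They form bundles of $O(\omega)$ parallel edges that follow the grid, and we place all crossings and all vertices inside the rectangles.

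Replace each crossing by Lichtenstein's planar crossover gadget~\cite{Lichtenstein}. Then replace each variable with more than three occurrences by a cycle of implications between copies of it. These replacements preserve satisfiability. They have constant size and take place at distinct horizontal positions, so vertical lines still meet $O(\omega)$ edges within a rectangle.

Put a roof just above each rectangle, and use vertical tethers. Join the roofs row by row in alternating directions, and close the curve around the outside. Each bridge crosses at most two bundles. This is a $(\kappa^2,O(\log n))$-layout.

Lemma~\ref{lem:layout} turns it, in polynomial time, into an equivalent planar instance of \TC. By Lemma~\ref{lem:bidim}, this instance has bidimensionality at most $6\kappa+6$, and $\depth_r\le\depth_4\le6\kappa^2+6$ for every $r\ge4$. Both lower bounds follow.

For \SDP, delete one red vertex, which has degree two, and make its neighbours the only terminal pair. This gives an equivalent instance and increases none of the parameters.
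\end{proof}

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:hard} answer question~\eqref{q}. Assuming $\mathsf P\ne\mathsf{NP}$, bounded bidimensionality is the exact condition for \SDP{} to be tractable on a red-minor-closed class. Assuming $\mathsf{FPT}\ne\mathsf W[1]$, the exponent of the running time must depend on the bidimensionality, although it need not depend on the number of terminals.

Two questions remain. First, \SDP{} is fixed-parameter tractable in $k+\depth_2$ by~\cite{TW} and $\mathsf W[1]$-hard for $\depth_4$ by Theorem~\ref{thm:hard}. We have not decided the case of $\depth_3$, because our gadget needs arches of level $3$. Second, we have not tried to optimise the function $g$ in Theorem~\ref{thm:main}. Under ETH the optimal exponent for planar \TC{} is linear in $b$, but for \SDP{} and for general graphs its order of growth is open.

\end{document}
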